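# The Groma–Csikor–Zaiser channel model is well posed down to zero viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ibrahim, Jazar and Monneau proved global existence and uniqueness for a singular parabolic system describing dislocation densities in a channel. Their theorem requires a positive artificial viscosity $\varepsilon$ and smooth, compatible data. We prove existence and uniqueness for every $\varepsilon\ge0$, for an arbitrary smooth applied stress, and for rough data with no compatibility conditions. This includes the physical model $\varepsilon=0$, for which uniqueness was known only at zero stress. We also prove Hölder stability, a rate of convergence as $\varepsilon\to0$ and, for constant stress, bounds uniform in time and exponential convergence to a steady state.

## 1. Introduction

Let $I=(0,1)$, $\varepsilon\ge0$ and $\tau\in C^\infty(\bar I\times[0,\infty))$. We study
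$$
\kappa_t=\varepsilon\kappa_{xx}+\frac{\rho_x\rho_{xx}}{\kappa_x}-\tau\rho_x,\qquad
\rho_t=(1+\varepsilon)\rho_{xx}-\tau\kappa_x \tag{1}
$$
on $I\times(0,\infty)$, with
$$
(\rho,\kappa)|_{t=0}=(\rho^0,\kappa^0),\qquad \rho(0,t)=\rho(1,t)=\kappa(0,t)=0,\quad \kappa(1,t)=1. \tag{2}
$$
The functions $\theta^\pm=(\kappa_x\pm\rho_x)/2$ are the densities of positive and negative dislocations, and $\tau$ is the applied stress. The model of Groma, Csikor and Zaiser [GCZ] is the case $\varepsilon=0$. Following [IJM2], we write it as
$$
\kappa_t\kappa_x=\rho_t\rho_x,\qquad \rho_t=\rho_{xx}-\tau\kappa_x. \tag{3}
$$

### Known results

To our knowledge, the best previous results are the following.

* **$\varepsilon>0$.** For constant $\tau$, Ibrahim, Jazar and Monneau [IJM1, Theorem 1.1] obtain a unique global smooth solution. They assume $C^\infty$ data with $\kappa^0_x>|\rho^0_x|$ on $\bar I$, and with $(1+\varepsilon)\rho^0_{xx}=\tau\kappa^0_x$ and $(1+\varepsilon)\kappa^0_{xx}=\tau\rho^0_x$ on $\partial I$. Their bounds are $\exp(-\exp(e^{b(t+1)}))\le\kappa_x\le Ce^{Ct}$, with constants depending on $\varepsilon$. Ibrahim [I2] extended existence and uniqueness to stresses varying in space and time.
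* **$\varepsilon=0$, constant $\tau$.** A weak solution is constructed in [IJM2] as a subsequential limit, using an $L\log L$ bound on the densities. The data are smooth, satisfy $\kappa_x^0\ge|\rho_x^0|$, and have first and second derivatives vanishing on the boundary. Uniqueness is not proved.
* **$\varepsilon=0$, $\tau=0$.** The system decouples, and Ibrahim [I1] proves existence and uniqueness among solutions with $\kappa_x\ge\sqrt{\rho_x^2+r^2}$, $r>0$.

Convergence as $t\to\infty$ is observed numerically in the survey [EIM].

### New results

Fix $\alpha\in(0,1)$ and an arbitrary $\bar\varepsilon>0$. Write $\|\cdot\|$ for the norm of $L^\infty(I)$.

Call the data **admissible** if $\rho^0\in C^{1+\alpha}(\bar I)$, $\kappa^0$ is Lipschitz, they take the boundary values in (2), and $\kappa^0_x\ge|\rho^0_x|$ a.e. Put
$$
K=\|\rho^0_x\|_{C^\alpha}+\|\kappa^0_x\|,\qquad r_0=\operatorname*{ess\,inf}_I\sqrt{(\kappa^0_x)^2-(\rho^0_x)^2}.
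$$
Call admissible data **positive** if $r_0>0$, that is, if both initial densities are bounded away from zero.

**Definition.** A *solution* is a pair $\rho,\kappa\in C(\bar I\times[0,\infty))$ that satisfies (2) and the following conditions.

* If $\varepsilon>0$: the pair is smooth on $\bar I\times(0,\infty)$, satisfies (1) and $\kappa_x>|\rho_x|$ there, and $\kappa_x$ is bounded on $I\times(0,T)$ for every $T$.
* If $\varepsilon=0$: $\rho\in C^1(I\times(0,\infty))$; the inequality $\kappa_x\ge|\rho_x|$ and the second equation of (3) hold in distributions; $\kappa$ is a viscosity solution of $\kappa_t\kappa_x-\rho_t\rho_x=0$ in $I\times(0,\infty)$; and $\sqrt t\,\rho_t$ is bounded on $I\times(0,T)$ for every $T$.

For $\varepsilon>0$ this class contains the solutions of [IJM1]. For $\varepsilon=0$ it is the notion of [IJM2], with the bound on $\sqrt t\,\rho_t$ added. In that case we assume neither an upper bound nor a positive lower bound on $\kappa_x$.

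**Theorem 1 (existence and uniqueness).** *For positive data and every $\varepsilon\in[0,\bar\varepsilon]$ there is exactly one solution. For every $T$ it satisfies, a.e. in $I\times(0,T)$,*
$$
\sqrt{r(t)^2+\rho_x^2}\le\kappa_x\le C,\qquad |\rho_t|+|\rho_{xx}|\le Ct^{(\alpha-1)/2}, \tag{4}
$$
*where*
$$
r(t)=r_0\exp\Big(-\frac1{4(1+\varepsilon)}\int_0^t\|\tau(s)\|^2ds\Big).
$$
*The constant $C$ depends only on $K,T,\alpha,\bar\varepsilon,\tau$. For $\varepsilon=0$, a solution satisfying (4) also exists for admissible data with $r_0=0$.*

**Theorem 2 (stability and vanishing viscosity).** *Let $(\rho,\kappa)$ be the solution with positive data and $\varepsilon\in[0,\bar\varepsilon]$. Let $(\tilde\rho,\tilde\kappa)$ be any solution with zero viscosity and admissible data. Put*
$$
\Delta=\sqrt\varepsilon+\|\kappa^0-\tilde\kappa^0\|+\|\rho^0_x-\tilde\rho^0_x\|.
$$
*Then, for $0\le t\le T$,*
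$$
\|\rho(t)-\tilde\rho(t)\|+\|\kappa(t)-\tilde\kappa(t)\|\le C_1\,\Delta^{\exp(-C_2t^{\alpha/2})}.
$$
*The constants depend only on $K,r_0,T,\alpha,\bar\varepsilon,\tau$ and $\sup_{I\times(0,T)}\sqrt t\,|\tilde\rho_t|$.*

**Theorem 3 (large time).** *Let $\tau$ be constant and the data positive. Put $\beta=1+|\tau|$ and $\lambda=\beta e^{-\beta}$.*

*(a) For all $\varepsilon\in[0,\bar\varepsilon]$ we have $\kappa_x\le C$ on $I\times(0,\infty)$, with $C=C(K,\alpha,\bar\varepsilon,\tau)$.*

*(b) If $\varepsilon=0$, there is a pair $(\rho^\infty,\kappa^\infty)$ with $\rho^\infty_{xx}=\tau\kappa^\infty_x$ such that*
$$\|\rho(t)-\rho^\infty\|+\|\kappa(t)-\kappa^\infty\|\le Ce^{-\lambda t}.$$

*(c) If $\varepsilon>0$, then $\inf_{I\times(0,\infty)}\theta^\pm>0$. Let $\theta^\pm_\infty=c_\pm e^{\pm\tau x/(1+\varepsilon)}$, normalized by $\int_I\theta^\pm_\infty=\frac12$. There is $c=c(\tau)>0$ such that, for every $k$ and $t\ge1$,*
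$$\|\theta^\pm(t)-\theta^\pm_\infty\|_{C^k(\bar I)}\le C_ke^{-c\varepsilon t},$$
*where $C_k$ may depend on $\varepsilon$, $\tau$ and the data.*

The main novelty is uniqueness and stability for the coupled system (3), and with it the convergence of the whole viscous family. For $\varepsilon>0$, we remove the smoothness and compatibility assumptions of [IJM1] and replace its triple-exponential bounds by bounds uniform in time. After rescaling the interval, the last sentence of Theorem 1 contains the existence theorem of [IJM2] and gives bounded densities. We do not prove uniqueness when $r_0=0$, and we do not claim that the exponent in Theorem 2 is optimal.

### Method and credit

The obstacle to uniqueness for (3) is a loss of one derivative. The usual comparison principle controls $\kappa-\tilde\kappa$ by $\rho_t-\tilde\rho_t$. In return, the heat equation controls only $\rho_x-\tilde\rho_x$ by $\kappa-\tilde\kappa$, and only up to a logarithm.

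We avoid the loss by putting $\rho-\tilde\rho$ inside the penalization used to double the variables, so that $\rho_t-\tilde\rho_t$ cancels. This adapts an idea from the Lions–Souganidis theory of pathwise Hamilton–Jacobi equations [LS, S]. The remaining logarithm is handled as in Yudovich's uniqueness argument [Y].

The quantity $\kappa_x^2-\rho_x^2$ underlies the lower bounds in [I1, IJM1]. For constant $\tau$, the equation for $\rho_x-\tau\kappa$ and an entropy inequality appear in [IJM2]. Section 6 uses Kruzhkov's two-point maximum principle; see [AC].

## 2. Preliminaries

### Identities

Consider a smooth solution with $\varepsilon>0$ and $\kappa_x>|\rho_x|$. Set
$$
\nu=1+\varepsilon,\quad u=\rho_x,\quad w=\kappa_x,\quad q=u_x-\tau w,\quad B=\frac uw,\quad v=\frac qw,\quad R=\sqrt{w^2-u^2}.
$$
Then $|B|<1$, $\int_Iw=1$ and $\int_Iu=0$. System (1) reads
$$
\rho_t=\varepsilon u_x+q=\nu q+\varepsilon\tau w,\qquad \kappa_t=\varepsilon w_x+Bq. \tag{5}
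$$
It follows that
$$
\theta^\pm_t=J^\pm_x,\qquad J^\pm=\varepsilon\theta^\pm_x\pm v\theta^\pm=\tfrac12(\kappa_t\pm\rho_t). \tag{6}
$$
By (5), $\varepsilon RR_x=w\kappa_t-u\rho_t$. Since $\rho_t=\kappa_t=0$ on $\partial I$,
$$
J^\pm=0,\qquad R_x=0,\qquad q=-\varepsilon\tau w/\nu\qquad\text{on }\partial I. \tag{7}
$$
From $u_t-\varepsilon u_{xx}=q_x$ and $w_t-\varepsilon w_{xx}=(Bq)_x$ we obtain
$$
q_t-\nu q_{xx}=F_x+G,\qquad F=-\tau Bq+2\varepsilon\tau_xw,\quad G=\tau_xBq-(\tau_t+\varepsilon\tau_{xx})w. \tag{8}
$$

Finally, write $2\theta^\pm=e^{L\pm\varphi}$, so that $L=\log R$ and $v=BL_x+\varphi_x-\tau$. Dividing (6) by $\theta^\pm$ and averaging over the two signs gives
$$L_t=\varepsilon(L_{xx}+L_x^2+\varphi_x^2)+v\varphi_x.$$
Hence, **at every point where $L_x=0$**,
$$
L_t-\varepsilon L_{xx}=\nu\varphi_x^2-\tau\varphi_x=(v+\tau)(\nu v+\varepsilon\tau). \tag{9}
$$

### Linear facts

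Let $S_t$ and $N_t$ be the Dirichlet and Neumann heat semigroups on $I$. They act by Gaussian convolution on the odd, respectively even, 2-periodic extension. Thus, for $j=0,1,2$,
$$
\|\partial_x^jS_tf\|+\|\partial_x^jN_tf\|\le Ct^{-j/2}\|f\|,
$$
and $\|\partial_x^jN_tf\|\le Ct^{(\alpha-j)/2}\|f\|_{C^\alpha}$ for $j=1,2$. For Lipschitz $f$ we have $S_tf_x=\partial_xN_tf$ and $\|f-N_tf\|\le C\sqrt t\,\|f_x\|$. If also $f=0$ on $\partial I$, then $N_tf_x=\partial_xS_tf$.

We use the singular Gronwall lemma [H, Lemma 7.1.1]. For nonnegative integrable $y,a$ on $(0,T)$,
$$
y(t)\le a(t)+C\int_0^t\frac{y(s)\,ds}{\sqrt{t-s}}\quad\text{implies}\quad y(t)\le a(t)+C'\int_0^t\frac{a(s)\,ds}{\sqrt{t-s}},
$$
with $C'=C'(C,T)$.

We also use the classical theory of the Dirichlet problem for the heat equation [LSU, Theorems IV.9.1 and IV.5.2, Lemma II.3.3]. Take smooth initial data matching constant boundary values. A source in $L^p$, $2\le p<\infty$, gives a solution in $W^{2,1}_p$, with the corresponding estimate. This solution is continuous, and for $p>3$ its $x$-derivative has parabolic Hölder exponent $1-3/p$. Away from the initial time, a source of parabolic Hölder class $l\notin\mathbb N$ gives a solution of class $l+2$, up to the lateral boundary.

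**Lemma 4.** *Let $\varepsilon>0$. Suppose $(\rho,\kappa)$ belongs to $W^{2,1}_p(I\times(t_0,t_1))$ for all finite $p$, solves (1) with the boundary values in (2), and satisfies $|u|\le w$ and $0<m\le w\le M$. Then it is smooth on $\bar I\times(t_0,t_1]$. On $\bar I\times[t_0+h,t_1]$, each derivative is bounded in terms of $\varepsilon,m,M,h,t_1-t_0$ and bounds on $\tau$ and its derivatives. The bound for the $C^{1/2}$ norms of $u(t),w(t)$ does not depend on $m$.*

*Proof.* Apply the linear theory after multiplying by cutoffs in time. The source $-\tau w$ is bounded, which bounds $\rho$ in $W^{2,1}_p$. Since $|B|\le1$, this bounds $Bq$ in $L^p$ and hence $\kappa$ in $W^{2,1}_p$. Taking $p=6$ gives the last assertion.

If $w$ is of Hölder class $l$, then $\rho$ is of class $l+2$ and $Bq$ is of class $l$. So $\kappa$ is of class $l+2$ and $w$ is of class $l+1$. Induction finishes the proof. ∎

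## 3. Estimates independent of the viscosity

**Proposition 5.** *Let $0<\varepsilon\le\bar\varepsilon$. Let $(\rho,\kappa)$ be smooth on $\bar I\times[0,T]$ and satisfy (1), (2) and $w>|u|$. Then (4) holds. Moreover, for $x,y\in\bar I$, $d=|x-y|$ and $s,t\in(0,T]$,*
$$
|\rho_t(x,t)-\rho_t(y,t)|\le Ct^{\alpha/2-1}d\log(e/d)+C\varepsilon, \tag{10}
$$
$$
\|\rho(t)-\rho(s)\|+\|\kappa(t)-\kappa(s)\|\le C|t-s|^{1/2}. \tag{11}
$$
*The constant $C$ depends only on $\alpha,\bar\varepsilon$ and upper bounds for $K$, $T$, $|\tau|,|\tau_x|,|\tau_{xx}|,|\tau_t|$.*

*Proof.* Put
$$Q(t)=\|q(t)\|,\qquad W(t)=\sup_{s\le t}\|w(s)\|,\qquad Z(t)=\|R(t)\|^2.$$

**Step 1: extrema of $R$.** At any extremum of $L(\cdot,t)$ on $\bar I$ we have $L_x=0$; at the boundary this follows from (7). By Taylor's formula, $L_{xx}\ge0$ at a minimum and $L_{xx}\le0$ at a maximum. The functions $\min_xL$ and $\max_xL$ are Lipschitz in $t$, and for a.e. $t$ their derivatives equal $L_t$ at an extremal point.

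At a minimum, (9) gives $L_t\ge-\tau^2/(4\nu)$. Hence $R\ge r(t)$, which is the lower bound in (4). At a maximum, (9) and $R|v|\le|q|$ give
$$
Z'\le C\big(Q^2+Q\sqrt Z+\varepsilon Z\big)\quad\text{a.e.} \tag{12}
$$

**Step 2: a bound for $q$.** By (8),
$$
q(t)=q^b(t)+S_{\nu t}q(0)+\int_0^t\big(\partial_xN_{\nu(t-s)}F(s)+S_{\nu(t-s)}G(s)\big)ds. \tag{13}
$$
Here $q^b$ is the bounded solution of $q^b_t=\nu q^b_{xx}$ with zero initial value and the lateral values of $q$. By (7) and the maximum principle, $\|q^b(t)\|\le C\varepsilon W(t)$.

Since $S_{\nu t}q(0)=\partial_xN_{\nu t}u(0)-S_{\nu t}(\tau w)(0)$,
$$
\|S_{\nu t}q(0)\|\le Ct^{(\alpha-1)/2},\qquad \|\partial_xS_{\nu t}q(0)\|\le Ct^{\alpha/2-1}. \tag{14}
$$
Also $\|F\|+\|G\|\le C(Q+W)$. Therefore
$$Q(t)\le Ct^{(\alpha-1)/2}+CW(t)+C\int_0^t(t-s)^{-1/2}Q(s)\,ds.$$
As $W$ is nondecreasing, the singular Gronwall lemma yields
$$
Q(t)\le C\big(t^{(\alpha-1)/2}+W(t)\big). \tag{15}
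$$

**Step 3: a bound for $w$.** By (12), (15), $Z\le W^2$ and the integrability of $t^{\alpha-1}$,
$$Z(t)\le C+C\int_0^tW^2ds.$$
Duhamel's formula for $\rho$ gives
$$u(t)=N_{\nu t}u(0)-\int_0^t\partial_xS_{\nu(t-s)}(\tau w)(s)\,ds.$$
Using $w^2=R^2+u^2$ and the Cauchy–Schwarz inequality, we get
$$\|w(t)\|^2\le C+C\int_0^t(t-s)^{-1/2}W(s)^2ds.$$
The right side is nondecreasing in $t$, so it also bounds $W(t)^2$. Hence $W(T)\le C$. Together with (15) and (5), this proves (4).

**Step 4: moduli of continuity.** We now have $\|F(s)\|+\|G(s)\|\le Cs^{-1/2}$. So the $G$-integral in (13) is uniformly Lipschitz in $x$. The values of the $F$-integral at $x$ and $y$ differ by at most
$$
C\int_0^t\min\Big\{\frac1{\sqrt{t-s}},\frac d{t-s}\Big\}\frac{ds}{\sqrt s}\le Ct^{-1/2}d\log(e/d),
$$
as one sees by splitting the integral at $t/2$. Combining this with (14), $|q^b|\le C\varepsilon$ and $\rho_t=\nu q+\varepsilon\tau w$ proves (10).

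For $\rho$, (11) follows from (4). For $\kappa$, average against a smooth bump of mass one supported in a subinterval of $I$ of length $h$. By (5), the time derivative of this average is at most $C/h+Ct^{-1/2}$ in absolute value. The average differs from $\kappa$ by at most $Ch$ on that subinterval. Take $h=\min(1,|t-s|^{1/2})$. ∎

## 4. Existence, and uniqueness for positive viscosity

### Existence for $\varepsilon>0$

First let the data be smooth and positive. No further compatibility is assumed. Fix $T$ and put $\mu=r(T)/2$. Let $b(u,w)$ be the number $u/\max(w,\mu)$ truncated to $[-1,1]$. The function $b$ is bounded and Lipschitz.

Given $\hat\kappa\in X=C([0,T];C^1(\bar I))$, solve successively
$$
\rho_t-\nu\rho_{xx}=-\tau\hat\kappa_x,\qquad \kappa_t-\varepsilon\kappa_{xx}=b(\rho_x,\hat\kappa_x)(\rho_{xx}-\tau\hat\kappa_x)
$$
with conditions (2). By the $W^{2,1}_4$ theory, the map $\hat\kappa\mapsto\kappa$ is continuous and compact on $X$. The solution up to time $t$ depends only on the sources up to time $t$. Hence, for some $D$ depending on $\varepsilon,T,\tau$ and the data,
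$$\|\kappa(t)\|_{C^1}^4\le D+D\int_0^t\|\hat\kappa(s)\|_{C^1}^4ds .$$
The closed, bounded, convex set $\{\|\hat\kappa(t)\|_{C^1}^4\le De^{Dt}\text{ for all }t\}$ is therefore invariant, and Schauder's theorem gives a fixed point. The resulting pair belongs to $W^{2,1}_p$ for all finite $p$. In particular $u,w\in C([0,T];C^\alpha(\bar I))$.

Let $T_*\in(0,T]$ be the largest time such that $w\ge\sqrt{\mu^2+u^2}$ on $\bar I\times[0,T_*]$. Up to that time $b(u,w)=u/w$, so (1) holds, and Lemma 4 gives smoothness for $t>0$. Apply Proposition 5 from an initial time $t_0>0$ and let $t_0\to0$. We obtain $R\ge2\mu$ on $[0,T_*]$. By continuity $T_*=T$, and (4), (10) and (11) hold.

For general positive data, extend $\rho^0_x,\kappa^0_x$ evenly and 2-periodically, mollify with an even nonnegative kernel, and integrate from $0$. This preserves the boundary values and does not increase $K$. It does not decrease $r_0$, because the set $\{(u,w):w\ge\sqrt{r_0^2+u^2}\}$ is convex.

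Solve on $[0,n]$ with the $n$-th approximation. By (4), (11) and Lemma 4, a subsequence converges locally uniformly on $\bar I\times[0,\infty)$, and smoothly on compact subsets of $\bar I\times(0,\infty)$. The limit is a solution satisfying (4), (10) and (11).

### Uniqueness for $\varepsilon>0$

Let $(\rho,\kappa)$ be the solution just constructed, and let $(\tilde\rho,\tilde\kappa)$ be another with the same data. Put $f=\rho-\tilde\rho$ and $g=\kappa-\tilde\kappa$. These functions are continuous, vanish on the parabolic boundary, and satisfy
$$
f_t-\nu f_{xx}=-\tau g_x,\qquad
g_t-\varepsilon g_{xx}=\tilde B(f_{xx}-\tau g_x)+\frac qw(f_x-\tilde Bg_x).
$$
The first source is bounded, so $f\in W^{2,1}_2$. Since $|q/w|\le Ct^{(\alpha-1)/2}$, the second source is then in $L^2$, so $g\in W^{2,1}_2$.

Let $Y=\|f_x\|_{L^2}^2+\|g_x\|_{L^2}^2$. Testing the equations with $-f_{xx}$ and $-g_{xx}$ gives
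$$
\|f_x(t)\|_{L^2}^2+\int_0^t\|f_{xx}\|_{L^2}^2ds\le C\int_0^tY\,ds,
$$
$$
\|g_x(t)\|_{L^2}^2\le C\int_0^t\big(\|f_{xx}\|_{L^2}^2+s^{\alpha-1}Y\big)ds .
$$
In this subsection $C$ may depend on $\varepsilon$ and $r_0$. Thus $Y(t)\le C\int_0^ts^{\alpha-1}Y\,ds$, and $Y=0$ by Gronwall's lemma.

### Existence for $\varepsilon=0$

Take admissible data, possibly with $r_0=0$. Let $(\rho^n,\kappa^n)$ be the solution with viscosity $\varepsilon_n=\bar\varepsilon/n$ and the positive data
$$(1-\tfrac1n)(\rho^0,\kappa^0)+\tfrac1n(0,x).$$
For these data, the quantity $r_0$ is at least $(1-\frac1n)$ times the original one. The constants $C$ in (4), (10) and (11) are independent of $n$. Hence a subsequence converges locally uniformly on $\bar I\times[0,\infty)$ to a pair $(\rho,\kappa)$.

We claim that $\rho^n_x$ and $\rho^n_t$ converge locally uniformly in $I\times(0,\infty)$. On a compact set, (4) and (10) show that each differs from its spatial mollification at scale $h$ by at most $C(h\log(e/h)+\varepsilon_n)$. For fixed $h$, the mollifications are locally Lipschitz in $(x,t)$, uniformly in $n$, because
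$$
u_t=(\rho_t)_x,\qquad \rho_{tt}=\nu(\rho_t)_{xx}-\tau_tw-\tau\big(\varepsilon w_{xx}+(Bq)_x\big).
$$
They converge in distributions, and therefore locally uniformly. Letting $h\to0$ proves the claim.

Consequently $\rho\in C^1(I\times(0,\infty))$, and $q^n=\rho^n_t-\varepsilon_nu^n_x\to\rho_t$ locally uniformly. The bounds (4) and the second equation pass to the limit.

Suppose $\psi\in C^2$ and $\kappa-\psi$ has a strict interior local maximum. At nearby local maxima of $\kappa^n-\psi$ we have $\psi_x=w^n>0$, so (5) gives
$$\psi_t\psi_x\le\varepsilon_n\psi_x\psi_{xx}+u^nq^n.$$
In the limit, $\psi_t\psi_x\le\rho_t\rho_x$. Minima are treated in the same way. Thus $(\rho,\kappa)$ is a solution. As usual for first-order equations with continuous Hamiltonian, $C^2$ and $C^1$ test functions define the same viscosity solutions.

This proves Theorem 1, except for uniqueness when $\varepsilon=0$.

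## 5. Proof of Theorem 2 and uniqueness at zero viscosity

Assume first that $\varepsilon>0$. The letters $u,w,q$ refer to the viscous solution. By (4), $m\le w\le M$ on $\bar I\times(0,T]$, with $m,M>0$ independent of $\varepsilon$. Put
$$f=\rho-\tilde\rho,\qquad g=\kappa-\tilde\kappa,\qquad k(t)=t^{\alpha/2-1}.$$
On $(0,T]$, each of $1$, $t^{-1/2}$ and $t^{\alpha-1}$ is at most $Ck(t)$.

Let $A\ge4$ be a large constant, to be chosen. **In this section $C$ has the dependence stated in Theorem 2 and is independent of $A$.** Define
$$
\delta(t)=(A\Delta)^{\exp(-2At^{\alpha/2}/\alpha)},\qquad \ell(t)=\log\frac1{\delta(t)},\qquad\text{so that}\quad \delta'=Ak\delta\ell. \tag{16}
$$
We will choose $A$ first, and then take $\Delta$ so small that $\delta$ is small on $[0,T]$; in particular $\delta\le1/e$. This is enough, since $|f|,|g|\le2$ makes the theorem trivial when $\Delta$ is bounded below. We have
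$$
\varepsilon\le\Delta^2,\qquad \Delta\le\delta/A,\qquad \delta(s)\le e^{-Ak(T)(t-s)}\delta(t)\quad(s\le t\le T). \tag{17}
$$

It suffices to prove the following implication for every $t_1\in(0,T]$:
$$
\|g\|\le\delta\ \text{ on }[0,t_1]\quad\Longrightarrow\quad\|g\|\le\delta/2\ \text{ on }[0,t_1]. \tag{18}
$$
Indeed, $\|g(0)\|\le\delta(0)/4$, so continuity then gives $\|g\|\le\delta$ on $[0,T]$. Estimate (19) below gives the bound on $f$. From now on, assume the hypothesis of (18).

### Step 1: bounds on $f$

We show that, for $0<t\le t_1$,
$$
\|f(t)\|\le CA^{-1/2}\delta(t),\qquad \|f_x(t)\|\le C\delta(t)\ell(t). \tag{19}
$$
In distributions,
$$f_t-f_{xx}=\varepsilon u_x+\tau_xg-(\tau g)_x. \tag{20}$$
Therefore
$$
f(t)=S_tf(0)+\int_0^t\Big(S_{t-s}(\varepsilon u_x+\tau_xg)(s)-\partial_xN_{t-s}(\tau g)(s)\Big)ds, \tag{21}
$$
because the difference of the two sides is continuous, solves the heat equation, and vanishes on the parabolic boundary. By (4) and (17),
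$$\|f(t)\|\le\Delta+C\varepsilon+C\int_0^t(t-s)^{-1/2}\delta(s)\,ds\le CA^{-1/2}\delta(t).$$

For the second estimate, (20) gives
$$(f_x-\tau g)_x=f_t-\varepsilon u_x-\tau_xg.$$
Both $f_x-\tau g$ and the right side are continuous in the interior, so this holds at each positive time. Hence $f_x-\tau g$ is Lipschitz in $x$ with constant $Ct^{-1/2}$. With $h=t\,\delta(t)^2$, it follows that
$$\|f_x-N_hf_x\|\le C\sqrt{h/t}+2\|\tau g\|\le C\delta(t).$$
Applying $\partial_xS_h$ to (21) gives
$$
\|N_hf_x(t)\|\le\Delta+C\int_0^t\frac{\varepsilon s^{-1/2}+\delta(t)}{\sqrt{t-s}}\,ds+C\int_0^t\frac{\delta(t)}{h+t-s}\,ds\le C\delta(t)\ell(t).
$$
This proves (19).

### Step 2: the penalization

Extend $\rho$ oddly and 2-periodically in $x$, so that $u$ is extended evenly. Since $\rho_t=0$ on $\partial I$, estimate (10) persists for the extension when $d\le1$.

Let $j_\delta$ be a standard mollifier supported in $[-\delta,\delta]$, and set
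$$\bar u(\cdot,t)=j_{\delta(t)}*u(\cdot,t)=(\partial_xj_{\delta(t)})*\rho(\cdot,t).$$
This function is continuous for $t\ge0$ and $C^1$ for $t>0$. By (4),
$$
|\bar u|\le M,\qquad |\bar u-u|\le C\delta t^{(\alpha-1)/2},\qquad |\bar u_x|\le C\min\{\delta^{-1},t^{(\alpha-1)/2}\}. \tag{22}
$$
Moreover $\bar u_t=(\partial_xj_\delta)*\rho_t+\delta'(\partial_\delta j_\delta)*u$. As $\partial_xj_\delta$ has mean zero, (10) gives
$$
|\bar u_t|\le C\big(k\ell+\varepsilon/\delta+\delta'/\delta\big)\le CAk\ell. \tag{23}
$$

Fix a sign $\sigma\in\{1,-1\}$ and define
$$z=\frac m{32}\,\delta-\sigma\bar uf.$$
This function is continuous on $\bar I\times[0,t_1]$ and $C^1$ in the interior. By (19) and (22),
$$|\bar uf|\le CA^{-1/2}\delta,\qquad |z_x|\le CA^{-1/2}+C\delta\ell.$$
Taking $A$ large and then $\Delta$ small, we obtain the first two of the bounds
$$
\frac m{64}\delta\le z\le\frac m{16}\delta,\qquad |z_x|\le\frac{m^2}2,\qquad |z_x|\le C\delta\ell\,t^{(\alpha-1)/2}. \tag{24}
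$$
The third follows from (19) and the other bound on $\bar u_x$ in (22).

For $\eta>0$, put $\Lambda(t)=\delta(t)/2+\eta/(t_1-t)$. On the set
$$x,y\in\bar I,\qquad d:=\sigma(y-x)\ge0,\qquad 0\le t<t_1,$$
define
$$
\Psi(x,y,t)=\sigma\big(\kappa(x,t)-\tilde\kappa(y,t)\big)+2\sqrt{z(y,t)\,d}-\Lambda(t).
$$
We will prove $\Psi\le0$. Taking $x=y$, letting $\eta\to0$ and using both signs then gives (18).

### Step 3: a positive maximum is interior

Suppose $\Psi$ is positive somewhere. Since $\Psi\to-\infty$ as $t\to t_1$, it attains a positive maximum at some $(x,y,t)$. We have
$$
0\le\Psi(x,y,t)-\Psi(y,y,t)=2\sqrt{zd}-|\kappa(x,t)-\kappa(y,t)|\le2\sqrt{zd}-md.
$$
Hence
$$
d\le4z/m^2\le C\delta,\qquad 2\sqrt{zd}\le4z/m\le\delta/4. \tag{25}
$$
Both $\kappa$ and $\tilde\kappa$ are nondecreasing in space. Since $\Psi(x,y,t)>0$,
$$
\delta/4<\sigma\big(\kappa(x,t)-\tilde\kappa(y,t)\big)\le\min\{\sigma g(x,t),\sigma g(y,t)\}.
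$$
But $g=0$ on $\partial I$ and $\|g(0)\|\le\delta(0)/4$. Therefore $x,y\in I$ and $t>0$.

Also $d>0$. Otherwise, replacing $x$ by $y-\sigma d'$ with small $d'>0$ would increase $\Psi$ by at least $2\sqrt{zd'}-Md'>0$.

### Step 4: the cancellation

The conditions $\Psi_x=0$ and $\Psi_{xx}\le0$ give
$$
p:=\sqrt{z/d}=w(x,t)\in[m,M],\qquad \sigma\kappa_{xx}(x,t)\le\frac{p^3}{2z}\le\frac C\delta. \tag{26}
$$
Keep $x$ fixed and consider
$$
\psi(y',t')=\kappa(x,t')+\sigma\Big(2\sqrt{z(y',t')\,\sigma(y'-x)}-\Lambda(t')\Big).
$$
This function is $C^1$ near $(y,t)$, and $\sigma(\psi-\tilde\kappa)$ has a local maximum there. The supersolution property (if $\sigma=1$) or the subsolution property (if $\sigma=-1$) gives
$$\sigma\big(\psi_t\psi_y-\tilde\rho_t\tilde\rho_x\big)\ge0\quad\text{at }(y,t).$$
At this point, by (24),
$$
\psi_y=p+\sigma\frac{z_x}p\ge\frac m2,\qquad \sigma\psi_t=\sigma\kappa_t(x,t)+\frac{z_t}p-\Lambda'.
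$$
Here and below, functions without a displayed argument are evaluated at $(y,t)$. Divide the viscosity inequality by $\psi_y$, use $\Lambda'\ge\delta'/2$, and substitute
$$
\kappa_t(x,t)=\varepsilon\kappa_{xx}(x,t)+\frac{(uq)(x,t)}p,\qquad
z_t=\frac m{32}\delta'-\sigma\big(\bar u_tf+\bar u\rho_t-\bar u\tilde\rho_t\big).
$$
The result is
$$
\frac{\delta'}2\le\frac{\delta'}{32}+\sigma\varepsilon\kappa_{xx}(x,t)+\sigma(E_1+E_2+E_3), \tag{27}
$$
where
$$
E_1=\frac{(uq)(x,t)-\bar u\rho_t}p,\qquad E_2=-\frac{\bar u_tf}p,\qquad E_3=\tilde\rho_t\Big(\frac{\bar u}p-\frac{\tilde\rho_x}{\psi_y}\Big).
$$
None of these terms requires an estimate of $\rho_t-\tilde\rho_t$.

### Step 5: the errors

By (17) and (26), $\sigma\varepsilon\kappa_{xx}(x,t)\le C\varepsilon/\delta\le C\delta$.

For $E_1$, estimates (4), (22) and (25) give
$$|u(x,t)-\bar u(y,t)|\,|q(x,t)|\le C\delta t^{\alpha-1}\le Ck\delta.$$
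By (5), (10) and (25),
$$|q(x,t)-\rho_t(y,t)|\le\varepsilon\|u_x(t)\|+|\rho_t(x,t)-\rho_t(y,t)|\le Ck\delta\ell.$$
Thus $|E_1|\le Ck\delta\ell$.

By (19) and (23), $|E_2|\le CA^{1/2}k\delta\ell$.

By the bound on $\sqrt t\,\tilde\rho_t$, together with (19), (22) and (24),
$$
|E_3|\le Ct^{-1/2}\big(|\bar u-u|+|f_x|+|z_x|\big)\le Ct^{-1/2}\,t^{(\alpha-1)/2}\delta\ell=Ck\delta\ell .
$$

Since $\delta'=Ak\delta\ell$, inequality (27) implies $\frac{15}{32}A\le CA^{1/2}$. This is false for large $A$. Hence $\Psi\le0$, which proves (18) and Theorem 2 for $\varepsilon>0$.

### The case $\varepsilon=0$

Apply what we have proved with identical positive data. It shows that every zero-viscosity solution is the locally uniform limit of the viscous solutions as $\varepsilon\to0$. There is therefore only one, which completes the proof of Theorem 1. Letting $\varepsilon\to0$ in the estimate for different data proves Theorem 2 for $\varepsilon=0$. ∎

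## 6. Proof of Theorem 3

Let $\tau$ be constant, and first let $\varepsilon>0$. Fix $T\ge1$ and put $W=\sup_{I\times(0,T)}w\ge1$. Keep the notation $Q,Z$ of Section 3. Until part (c), constants are independent of $T$, $\varepsilon$ and $r_0$. By (4), $Q(1)$, $Z(1)$ and $\sup_{t\le1}\|w(t)\|$ are at most $C$.

**Lemma 6.** *For $1\le t\le T$ we have $Q(t)\le C(e^{-\lambda t}+\varepsilon W)$.*

*Proof.* The function $\xi=u-\tau\kappa$ satisfies $\xi_x=q$ and, by (5),
$$\xi_t=\nu\xi_{xx}-\tau B\xi_x.$$
Let $\omega(d)=1-e^{-\beta d}$. On $[0,1]$ we have $\omega'\ge\lambda$ and $\omega''=-\beta\omega'$. Set
$$b(t)=\Big(1+\frac{Q(1)}{\omega(1)}\Big)e^{-\lambda(t-1)}+\varepsilon e^\beta W.$$
For $\sigma=\pm1$, consider
$$\Theta=\sigma\big(\xi(y,t)-\xi(x,t)\big)-b(t)\omega(y-x),\qquad 0\le x\le y\le1,\quad 1\le t\le T.$$
It vanishes for $x=y$. It is nonpositive at $t=1$, by concavity of $\omega$.

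Suppose $\Theta$ has a positive maximum. If $x=0$ or $y=1$ there, the one-sided derivative condition gives $b\omega'\le|q|$ at that boundary point. This contradicts (7), because $b\omega'>\varepsilon\beta W$.

So $x$ and $y$ are interior. Then $\sigma\xi_x(x)=\sigma\xi_x(y)=b\omega'$, and both $\sigma\xi_{xx}(y)$ and $-\sigma\xi_{xx}(x)$ are at most $b\omega''$. Since $-b'\le\lambda b$,
$$
0\le\Theta_t\le2\nu b\omega''+2|\tau|b\omega'+\lambda b\le-2b\omega'+\lambda b<0,
$$
a contradiction. Thus $\Theta\le0$. Letting $y\to x$ gives $Q\le\beta b$. ∎

### Proof of (a)

Let $\eta\in(0,1)$ and $h=\eta/\varepsilon$.

*Times $1\le t\le\min(T,1+2h)$.* By (12) and Lemma 6,
$$Z'\le C(We^{-\lambda t}+\varepsilon W^2),$$
so $Z(t)\le CW+C\eta W^2$. The function $u(\cdot,t)$ vanishes somewhere and $\int_I|u|\le1$. Therefore
$$\|u\|^2\le2\int_I|uu_x|\le2(Q+|\tau|W)\le CW.$$
Hence $\|w(t)\|\le C\sqrt W+C\sqrt\eta\,W$.

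*Times $1+2h\le t\le T$.* Apply Duhamel's formula on $[t-h,t]$ to $\kappa-x$. This function vanishes on $\partial I$ and has absolute value at most $1$. By (5) and Lemma 6,
$$
\begin{aligned}
\|w(t)-1\|&\le\frac C{\sqrt{\varepsilon h}}+C\int_{t-h}^t\frac{Q(s)\,ds}{\sqrt{\varepsilon(t-s)}}\\
&\le\frac C{\sqrt\eta}+\frac{C\sqrt\eta}\varepsilon\big(e^{-\lambda h}+\varepsilon W\big)
\le\frac C{\sqrt\eta}+C\sqrt\eta\,W.
\end{aligned}
$$
The last step uses $e^{-\lambda h}\le\varepsilon/(\lambda\eta)$.

Altogether, $W\le C(\eta^{-1/2}+\sqrt W+\sqrt\eta\,W)$. Choosing $\eta$ small gives $W\le C$, uniformly in $T$ and $\varepsilon$. By Theorem 2 the bound passes to $\varepsilon=0$.

### Proof of (b)

By (a), Lemma 6 and (5), the viscous solutions satisfy
$$|\rho_t|+|\kappa_t-\varepsilon\kappa_{xx}|\le C(e^{-\lambda t}+\varepsilon)\qquad(t\ge1).$$
Passing to the limit in distributions, the zero-viscosity solution satisfies $|\rho_t|+|\kappa_t|\le Ce^{-\lambda t}$ for $t\ge1$. Integration in time gives the limit $(\rho^\infty,\kappa^\infty)$ and the rate. The stationary equation follows from $\rho_{xx}-\tau\kappa_x=\rho_t\to0$.

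### Proof of (c)

Put
$$\zeta^\pm=\theta^\pm/\theta^\pm_\infty,\qquad \mu^\pm=\log\zeta^\pm,\qquad V=(\theta^+\mu^+_x-\theta^-\mu^-_x)/w.$$
Then $\theta^\pm_x=\theta^\pm(\mu^\pm_x\pm\tau/\nu)$ and $v=V-\varepsilon\tau/\nu$. So the fluxes in (6) are
$$J^\pm=\varepsilon\theta^\pm\mu^\pm_x\pm V\theta^\pm.$$
By (7), the relative entropy $H=\sum_\pm\int_I\theta^\pm\mu^\pm$ satisfies
$$
H'=-\varepsilon\sum_\pm\int_I\theta^\pm(\mu^\pm_x)^2-\int_IwV^2. \tag{28}
$$

Drop the superscripts. Since $\theta$ and $\theta_\infty$ both have mass $\frac12$, the function $\zeta$ equals $1$ somewhere. Using $\log\zeta\le\zeta-1$ and the Cauchy–Schwarz inequality,
$$
\int_I\theta\mu\le\int_I\theta_\infty(\zeta-1)^2\le\frac12\Big(\int_I|\zeta_x|\Big)^2\le\frac12\int_I\zeta\int_I\frac{\zeta_x^2}\zeta\le C(\tau)\int_I\theta\mu_x^2 .
$$
Thus (28) gives $H'\le-4c\varepsilon H$ for some $c=c(\tau)>0$. By Pinsker's inequality, for $t\ge1$,
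$$
\|\theta^\pm(t)-\theta^\pm_\infty\|_{L^1}\le\sqrt{H(t)}\le Ce^{-2c\varepsilon t}. \tag{29}
$$

By (a) and the last assertion of Lemma 4, applied on time intervals of length one, $\theta^\pm(t)$ is bounded in $C^{1/2}$ for $t\ge1$. So the convergence in (29) is also uniform, and $\theta^\pm$ is bounded away from zero for large $t$. On bounded time intervals the same holds by (4), since $4\theta^+\theta^-=R^2$. This proves $\inf\theta^\pm>0$.

Lemma 4 now bounds all derivatives uniformly for $t\ge1$. Combining (29) with the interpolation inequality
$$\|f\|_{C^k}\le C\|f\|_{L^1}^{1/2}\|f\|_{C^{2k+2}}^{1/2}$$
completes the proof. ∎
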